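# A pointwise proof of the frame decomposition of $H^1_L$ and $L^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duong, Li, Song and Yan constructed frames for $L^p(\mathbb R^n)$ and for the Hardy space $H^1_L(\mathbb R^n)$ of an operator $L$ with a Hölder continuous Gaussian heat kernel. We deduce both theorems from one pointwise inequality: the error of the frame operator is small at every point when it is measured by a square function built from Poisson averages. The proof uses no atomic or molecular decomposition and no previous result about $H^1_L$. One sampling threshold serves all $1\le p<\infty$.

## 1. The result

### Setting

Let $\Sigma_\nu=\{z\ne0:|\arg z|<\nu\}$. Let $L$ be an injective operator of type $\omega<\pi/2$ on $L^2=L^2(\mathbb R^n)$, with dense range. We assume the hypotheses of [DLSY]. Here $p_z$ is the kernel of $e^{-zL}$, and the estimates are uniform on each sector $|\arg z|\le\vartheta<\pi/2-\omega$.

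* **(H1)** $L$ has a bounded $H^\infty$ calculus on $L^2$.
* **(H2)** $|p_z(x,y)|\le C|z|^{-n/2}e^{-|x-y|^2/(C|z|)}$.
* **(H3)** For some $0<\gamma\le1$, whenever $2|x-x'|\le|z|^{1/2}+|x-y|$,
$$|p_z(x,y)-p_z(x',y)|+|p_z(y,x)-p_z(y,x')|\le C\Big(\frac{|x-x'|}{|z|^{1/2}+|x-y|}\Big)^{\gamma}|z|^{-n/2}e^{-|x-y|^2/(C|z|)}.$$

Let $q,\tilde q$ be holomorphic on $\Sigma_\nu$ for some $\nu>\omega$, with
$$|q(z)|+|\tilde q(z)|\le C\min(|z|,|z|^{-n-2}),\qquad c:=\int_0^\infty q(t^2)\tilde q(t^2)\frac{dt}t\ne0. \tag{1}$$
In [DLSY], $\tilde q=q=z^2\zeta^2$, where $|\zeta(z)|\le C|z|^\alpha/(1+|z|^\beta)$, $\alpha>0$ and $\beta>\alpha+n+\gamma+3$. This implies the bound in (1). The condition $c\neq0$ is also used there; see §6.1. Let $k_t,\tilde k_t$ be the kernels of $q(t^2L),\tilde q(t^2L)$. They are continuous by Lemma 3 below.

Fix $1<\delta<2$ and $M\in\mathbb N$. For $j\in\mathbb Z$, let $\mathcal Q_j$ be the grid of cubes of side $\delta^{-j-M}$. For $Q\in\mathcal Q_j$, put $t_Q=\delta^{-j}$ and choose any $y_Q\in Q$. Define
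$$\psi_Q=\sqrt{|Q|\ln\delta}\;\tilde k_{t_Q}(\cdot,y_Q),\qquad \psi_Q^*=\sqrt{|Q|\ln\delta}\;\overline{k_{t_Q}(y_Q,\cdot)},\qquad Tf=\sum_Q\langle f,\psi_Q^*\rangle\psi_Q,$$
where $Q$ runs over all the grids. The *mesh* is
$$\varepsilon=\max(\ln\delta,\ \sqrt n\,\delta^{-M}).$$
We always assume $\varepsilon\le1$.

The space $H^1_L$ is the completion of $\{f\in L^2:Sf\in L^1\}$ in the norm $\|Sf\|_1$, where
$$Sf(x)=\Big(\int_0^\infty\!\!\int_{|x-y|<t}|q(t^2L)f(y)|^2\frac{dy\,dt}{t^{n+1}}\Big)^{1/2}.$$
Put $X_1=H^1_L$, and $X_p=L^p$ for $1<p<\infty$. Let $Y_p$ be the space of sequences $d=(d_Q)$ with finite norm
$$\|d\|_{Y_p}=\Big\|\Big(\sum_Q|d_Q|^2|Q|^{-1}\mathbf 1_Q\Big)^{1/2}\Big\|_p.$$

**Theorem 1.** *There is $\varepsilon_0=\varepsilon_0(L,q,\tilde q)>0$ with the following property. If $\varepsilon\le\varepsilon_0$, then $T$ extends to an isomorphism of $X_p$ for every $1\le p<\infty$. For every $f\in X_p$,*
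$$f=\sum_Q\langle T^{-1}f,\psi_Q^*\rangle\psi_Q$$
*with unconditional convergence in $X_p$, and*
$$C_1\|f\|_{X_p}\le\big\|(\langle T^{-1}f,\psi_Q^*\rangle)_Q\big\|_{Y_p}\le C_2\|f\|_{X_p}.$$
*For $p>1$, the constants $C_1,C_2>0$ do not depend on $\delta$ or $M$.*

On the completion $H^1_L$, the functional $\langle\cdot,\psi_Q^*\rangle$ is the continuous extension of the $L^2$ pairing.

Let $P_t(x)=c_nt(t^2+|x|^2)^{-(n+1)/2}$ be the classical Poisson kernel, and set
$$Gf(x)=\Big(\int_0^\infty\big(P_t*|q(t^2L)f|\big)(x)^2\,\frac{dt}t\Big)^{1/2}.$$
Theorem 1 follows from the next estimate.

**Theorem 2.** *The operator $T$ is bounded on $L^2$. There is $C_0=C_0(L,q,\tilde q)$ such that*
$$G(Tf-cf)(x)\le C_0\,\varepsilon^\gamma\,Gf(x)\qquad\text{for all }f\in L^2,\ x\in\mathbb R^n.$$

### Previous work and what is new

For classical wavelets, expansions by dense sampling go back to [FG, FJ]; see [BL] for the history. Frames for self-adjoint $L$ with $e^{-tL}1=1$ are constructed in [KP]. Without these two assumptions, the frame decomposition is due to Duong, Li, Song and Yan [DLSY, Theorems 1.1 and 1.3]. Theorem 1 contains both of their theorems. I know of no other proof in this generality.

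Their proof has three stages after the kernel estimates.

1. It constructs $T$ on $L^2$ by a randomization argument.
2. It bounds four discrete square functions on $L^p$, and again on $H^1_L$ using the molecular decomposition.
3. It splits the error into four operators. These are estimated on $L^p$ by duality, and again on $H^1_L$ by maximal inequalities.

The constants in the last stage depend on $p$. On $H^1_L$ they also force a balance between $M$ and $\delta$.

The new result here is Theorem 2. It replaces all these error estimates by Young's inequality in the variable $t$. Maximal inequalities are used only to compare norms, so their constants do not affect the mesh. This is why $\varepsilon_0$ is independent of $p$ and why every larger $M$ also works.

Several ingredients are borrowed. Discretizing a reproducing formula through the oscillation of its kernel is the method of coorbit theory [FG, FR]. The monotonicity of $P_t/t$ was used for tent spaces by Mei [Me]. Pointwise comparison of square functions is in the spirit of Wilson [W]. The device of $r$-th powers in Lemma 2 comes from [FJ] and also appears in [DLSY].

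### Tools

We quote three classical results. Write $\mathcal M$ for the Hardy–Littlewood maximal operator, and $E=L^2((0,\infty),dt/t)$.

**(A) Quadratic estimates** [Mc]. By (H1), for $f\in L^2$,
$$\int_0^\infty\big(\|q(t^2L)f\|_2^2+\|\tilde q(t^2L)^*f\|_2^2\big)\frac{dt}t\le C\|f\|_2^2,\qquad\int_0^\infty\tilde q(t^2L)q(t^2L)f\,\frac{dt}t=cf.$$
The second integral converges as an improper integral in $L^2$.

**(B) The Fefferman–Stein inequality** [FS]. For $1<p,s<\infty$, the operator $\mathcal M$, acting in $x$, is bounded on $L^p(\mathbb R^n;L^s(dt/t))$. This form follows from the $\ell^s$ form by averaging in $t$ over finer and finer partitions and using Fatou's lemma.

**(C) The vector-valued Calderón–Zygmund theorem** [RRT]. Suppose a bounded operator $L^2\to L^2(E)$ has an $E$-valued kernel with $\|\kappa(x,y)\|_E\le C|x-y|^{-n}$. Suppose also that, for some $\eta>0$ and all $|h|\le|x-y|/2$,
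$$\|\kappa(x+h,y)-\kappa(x,y)\|_E+\|\kappa(x,y+h)-\kappa(x,y)\|_E\le C|h|^\eta|x-y|^{-n-\eta}.$$
Then the operator is bounded $L^p\to L^p(E)$ for $1<p<\infty$.

Constants implicit in $\lesssim$ and $\approx$ never depend on $\delta$, $M$ or the points $y_Q$. We use three elementary properties of the Poisson kernel:
$$P_s*P_t=P_{s+t},\qquad P_s\le\max\big(s/t,(t/s)^n\big)P_t,\qquad P_t(x+h)\approx P_t(x)\ \text{ if }|h|\le2t+\tfrac12|x|. \tag{2}$$

## 2. The Poisson square function

This section does not involve $L$. Give $\mathbb R^n\times(0,\infty)$ the measure $d\mu=dy\,dt/t$. For a function $F$ on this space, write $F_t=F(\cdot,t)$ and set
$$\mathcal GF(x)=\big\|P_t*|F_t|(x)\big\|_E,\qquad \mathcal VF(x)=\|F_t(x)\|_E,\qquad \mathcal AF(x)=\Big\|\Big(t^{-n}\!\int_{B(x,t)}|F_t|^2\Big)^{1/2}\Big\|_E.$$
For $u=(x,s)$ and $v=(y,t)$, put $m(s,t)=\min(s/t,t/s)$, $s\vee t=\max(s,t)$, and
$$H(u,v)=m(s,t)^2P_{s\vee t}(x-y),\qquad \mathcal HF(u)=\int H(u,v)|F(v)|\,d\mu(v).$$

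**Lemma 1.** *At every point of $\mathbb R^n$,*
$$\mathcal G(\mathcal HF)+\mathcal V(\mathcal HF)+\mathcal A(\mathcal HF)\lesssim\mathcal GF.$$
*In particular, $\mathcal H$ is bounded on $L^2(\mu)$.*

*Proof.* By (2),
$$P_s*P_{s\vee t}\le2P_{s\vee t},\qquad \sup_{|h|\le s}P_{s\vee t}(\cdot+h)\lesssim P_{s\vee t},\qquad m(s,t)P_{s\vee t}\le P_t.$$
Hence
$$P_s*(\mathcal HF)_s(x)+\sup_{|h|\le s}\mathcal HF(x+h,s)\lesssim\int_0^\infty m(s,t)\,P_t*|F_t|(x)\,\frac{dt}t.$$
The right side is a convolution on the multiplicative group $(0,\infty)$ with a kernel of integral $2$. Take the $E$-norm in $s$ and apply Young's inequality.

For the last claim, $\|\mathcal HF\|_{L^2(\mu)}=\|\mathcal V\mathcal HF\|_2\lesssim\|\mathcal GF\|_2\le\|F\|_{L^2(\mu)}$. ∎

The *cells* $U_Q=Q\times[t_Q,\delta t_Q)$ partition $\mathbb R^n\times(0,\infty)$, and $\mu(U_Q)=|Q|\ln\delta$.

**Lemma 2.**

(a) *$\|\mathcal GF\|_p\lesssim\|\mathcal VF\|_p$ for $1<p<\infty$.*

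(b) *$\|\mathcal GF\|_1\lesssim\|\mathcal AF\|_1$.*

(c) *$\|\mathcal GF\|_1\le C_{\delta,M}\|\mathcal VF\|_1$ if $F$ is constant on each cell.*

*Proof.* Part (a) follows from $P_t*|F_t|\le\mathcal MF_t$ and (B).

Fix $n/(n+1)<r<1$. Suppose that, for each $t$, $\mathbb R^n$ is tiled by cubes $R$ of side $\ell\ge t/\Lambda$ and diameter at most $t$. Suppose that $\Phi\geq0$ satisfies $|R|^{-1}\int_R|F_t|\le\inf_R\Phi_t$ for each of these cubes. By (2) and the subadditivity of $r$-th powers,
$$\big(P_t*|F_t|\big)(x)^r\lesssim\sum_R\Big(\ell^n\inf_{y\in R}P_t(x-y)\Phi_t(y)\Big)^r\le\ell^{n(r-1)}\big(P_t^r*\Phi_t^r\big)(x)\lesssim\Lambda^{n(1-r)}\mathcal M(\Phi_t^r)(x).$$
The last step holds because $P_t^r$ is radially decreasing with integral $Ct^{n(1-r)}$. Now (B), with exponents $1/r$ and $2/r$, gives $\|\mathcal GF\|_1\le C_\Lambda\|\mathcal V\Phi\|_1$.

For (b), use cubes of diameter $t/2$ and $\Phi_t(y)=C\big(t^{-n}\int_{B(y,t)}|F_t|^2\big)^{1/2}$.

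For (c), use the grid $\mathcal Q_j$ when $\delta^{-j}\le t<\delta^{-j+1}$, with $\Phi=|F|$ and $\Lambda=\delta^{M+1}$. ∎

## 3. Kernel estimates

Shrink $\nu$ so that $\omega<\nu<\pi/2$. By Cauchy's estimate, we may then assume that $zq'(z)$ and $z\tilde q'(z)$ also satisfy the bound in (1).

For an operator $B$ with kernel $k$, let $[B]_t$ be the least $N$ such that
$$|k(x,y)|\le NP_t(x-y),\qquad |k(x',y')-k(x,y)|\le N\tau^\gamma P_t(x-y)$$
whenever $0<\tau\le1$ and $|x-x'|,|y-y'|\le\tau t$. This is a norm, so it obeys the triangle inequality for integrals.

**Lemma 3.** *If $\phi$ is holomorphic on $\Sigma_\nu$ and $|\phi(z)|\le\min(|z|,|z|^{-n-1})$, then $[\phi(t^2L)]_t\lesssim1$, uniformly in $\phi$ and $t>0$.*

*Proof.* Put $A=t^2L$. Fix $\theta\in(\omega,\nu)$ and $\vartheta\in(\pi/2-\theta,\pi/2-\omega)$.

Let $|\arg z|\le\vartheta$ and $s=t|z|^{1/2}$. The kernel $k$ of $e^{-zA}$ satisfies $|k(x,y)|\lesssim P_s(x-y)$ and
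$$|k(x',y)-k(x,y)|\lesssim(|x-x'|/s)^\gamma\big(P_s(x-y)+P_s(x'-y)\big).$$
To see this, use (H3) if $2|x-x'|\le s$, and (H2) otherwise. The same bound holds in the variable $y$. Thus (2) gives
$$[e^{-zA}]_t\lesssim w(|z|),\qquad w(\rho):=\rho^{1/2}+\rho^{-(n+1)/2}. \tag{3}$$

We insert a smoothing factor into the Cauchy integral that defines $\phi(A)$:
$$\phi(A)=\frac1{2\pi i}\int_{\partial\Sigma_\theta}\phi(\lambda)B_\lambda\,d\lambda,\qquad B_\lambda=(\lambda-A)^{-1}(2\lambda)^n(\lambda+A)^{-n}.$$
Cauchy's theorem allows this, because
$$B_\lambda-(\lambda-A)^{-1}=\sum_{l=1}^n(2\lambda)^{l-1}(\lambda+A)^{-l}$$
is holomorphic and $O(1/|\lambda|)$ on $\operatorname{Re}\lambda>0$.

For $\lambda=re^{\pm i\theta}$, write both resolvent factors as Laplace transforms:
$$B_\lambda=-\frac{(2\lambda)^n}{(n-1)!}\int_0^{\infty e^{\pm i\vartheta}}\!\!\int_0^\infty \xi^{n-1}e^{\lambda(z-\xi)}e^{-(z+\xi)A}\,d\xi\,dz.$$
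Put $\rho=|z|+\xi$. Then $|z+\xi|\approx\rho$ and $|\arg(z+\xi)|\le\vartheta$. Also $|e^{\lambda(z-\xi)}|\le e^{-c_1r\rho}$, where $c_1=\min(\cos\theta,-\cos(\theta+\vartheta))>0$. So (3) gives
$$[B_\lambda]_t\lesssim r^n\int_0^\infty\rho^ne^{-c_1r\rho}w(\rho)\,d\rho\lesssim r^{-1}w(1/r).$$
Therefore
$$[\phi(A)]_t\lesssim\int_0^\infty\min(r,r^{-n-1})\big(r^{-1/2}+r^{(n+1)/2}\big)\frac{dr}r<\infty.$$
All the integrals of kernels converge absolutely. By Fubini's theorem they are the kernels of the corresponding operators. ∎

For $v=(y,t)$, define the $L^2$ functions
$$a_v=\tilde k_t(\cdot,y),\qquad b_v=\overline{k_t(y,\cdot)},$$
and put $K(u,v)=\langle a_v,b_u\rangle$. Then $K((x,s),(y,t))$ is the value at $(x,y)$ of the continuous kernel of $q(s^2L)\tilde q(t^2L)$.

Let $\sigma$ be the map that sends every point of $U_Q$ to $(y_Q,t_Q)$. If $\sigma(y,t)=(y',t')$, then
$$|y'-y|\le\varepsilon t,\qquad|\ln(t'/t)|\le\varepsilon. \tag{4}$$

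**Lemma 4.** *If $u'\in\{u,\sigma u\}$ and $v'\in\{v,\sigma v\}$, then*
$$|K(u',v')|\lesssim H(u,v),\qquad|K(u',v')-K(u,v)|\lesssim\varepsilon^\gamma H(u,v).$$

*Proof.* Let $u=(x,s)$ and $v=(y,t)$. We treat $s\le t$; in the other case, exchange the roles of $(q,s)$ and $(\tilde q,t)$. For $|\xi|,|\eta|\le\varepsilon$, put
$$\phi_{\xi,\eta}(z)=q(e^{2\xi}s^2t^{-2}z)\,\tilde q(e^{2\eta}z).$$
This function and its first derivatives in $\xi$ and $\eta$ are bounded by
$$C(s/t)^2|z|\min(|z|,|z|^{-n-2})\le C(s/t)^2\min(|z|,|z|^{-n-1}).$$
Lemma 3 therefore gives
$$[\phi_{\xi,\eta}(t^2L)]_t\lesssim(s/t)^2,\qquad[(\phi_{\xi,\eta}-\phi_{0,0})(t^2L)]_t\lesssim\varepsilon(s/t)^2.$$
In particular, $|K(u,v)|\lesssim H(u,v)$.

By (4), $K(u',v')$ is the kernel of some $\phi_{\xi,\eta}(t^2L)$ at a point $(x',y')$ with $|x-x'|,|y-y'|\le\varepsilon t$. Replacing $(x',y')$ by $(x,y)$ changes this value by at most $C\varepsilon^\gamma H(u,v)$. Then replacing $\phi_{\xi,\eta}$ by $\phi_{0,0}$ changes it by at most $C\varepsilon H(u,v)$. Both claims follow. ∎

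## 4. Proof of Theorem 2

Define the analysis and synthesis operators, and their sampled versions, by
$$Wf(u)=\langle f,b_u\rangle,\qquad \Pi F=\int F(v)\,a_v\,d\mu(v),$$
$$W_\sigma f(u)=\langle f,b_{\sigma u}\rangle,\qquad \Pi_\sigma F=\int F(v)\,a_{\sigma v}\,d\mu(v).$$
The integrals are taken weakly in $L^2$. Thus $Wf(y,t)=q(t^2L)f(y)$ and $\Pi^*g(y,t)=\tilde q(t^2L)^*g(y)$. Also $G=\mathcal GW$ and $S=\mathcal AW$.

By (A), the maps $W:L^2\to L^2(\mu)$ and $\Pi:L^2(\mu)\to L^2$ are bounded, and $\Pi W=cI$. Hence
$$c\,Wf(u)=\int K(u,v)Wf(v)\,d\mu(v).$$
Apply this identity at $u$ and at $\sigma u$. Lemma 4 gives
$$|Wf|+|W_\sigma f|\lesssim\mathcal HWf,\qquad|W_\sigma f-Wf|\lesssim\varepsilon^\gamma\,\mathcal HWf. \tag{5}$$
Likewise $c\langle a_{\sigma v},g\rangle=\int K(u,\sigma v)\langle a_u,g\rangle\,d\mu(u)$. Since $H$ is symmetric, this gives $|\langle a_{\sigma v},g\rangle|\lesssim\mathcal H\Pi^*g(v)$.

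Since $\mathcal H$ is bounded on $L^2(\mu)$, the maps $W_\sigma:L^2\to L^2(\mu)$ and $\Pi_\sigma:L^2(\mu)\to L^2$ are well defined and bounded. The operators $W\Pi$ and $W\Pi_\sigma$ have kernels $K(u,v)$ and $K(u,\sigma v)$. So Lemma 4 also gives
$$|W\Pi_\sigma F|\lesssim\mathcal HF,\qquad|W(\Pi_\sigma-\Pi)F|\lesssim\varepsilon^\gamma\,\mathcal HF. \tag{6}$$

The functions $e_Q=\mu(U_Q)^{-1/2}\mathbf 1_{U_Q}$ are orthonormal in $L^2(\mu)$, and
$$W_\sigma f=\sum_Q\langle f,\psi_Q^*\rangle e_Q,\qquad\Pi_\sigma e_Q=\psi_Q. \tag{7}$$
Thus the series for $Tf$ converges unconditionally in $L^2$, and $T=\Pi_\sigma W_\sigma$ is bounded. Finally,
$$T-cI=\Pi_\sigma(W_\sigma-W)+(\Pi_\sigma-\Pi)W.$$
By (5) and (6),
$$|W(Tf-cf)|\lesssim\varepsilon^\gamma\big(\mathcal H\mathcal HWf+\mathcal HWf\big).$$
Apply $\mathcal G$ and use Lemma 1. ∎

## 5. Proof of Theorem 1

**Step 1: $G$ gives an equivalent norm.** We show that
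$$\|Gf\|_p\approx\|f\|_{X_p}\qquad(f\in L^2,\ 1\le p<\infty), \tag{8}$$
where infinite values are allowed. By (5) and Lemma 1,
$$Sf+\mathcal VWf+\mathcal VW_\sigma f\lesssim Gf. \tag{9}$$
Together with Lemma 2(b), this proves (8) for $p=1$.

Let $p>1$. For $|h|\le|x-y|/2$, Lemma 3 gives
$$|k_t(x+h,y)-k_t(x,y)|+|k_t(x,y+h)-k_t(x,y)|\lesssim(|h|/t)^{\gamma/2}P_t(x-y).$$
Here we use the Hölder bound if $|h|\le t$, and the size bound with (2) otherwise. Moreover, $\|t^{-\eta}P_t(x)\|_E=C_\eta|x|^{-n-\eta}$ for $0\le\eta<1$. So (C) applies to $W$, and in the same way to $\Pi^*$. With $p'$ the conjugate exponent,
$$\|\mathcal VWf\|_p\lesssim\|f\|_p,\qquad\|\mathcal V\Pi^*g\|_{p'}\lesssim\|g\|_{p'}.$$
The first bound and Lemma 2(a) give $\|Gf\|_p\lesssim\|f\|_p$. The second bound and (9) give, for $g\in L^2\cap L^{p'}$,
$$|c\langle f,g\rangle|=|\langle Wf,\Pi^*g\rangle|\le\|\mathcal VWf\|_p\|\mathcal V\Pi^*g\|_{p'}\lesssim\|Gf\|_p\|g\|_{p'}.$$
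This proves (8).

**Step 2: inversion.** Since $G$ is sublinear, (8) shows that $X_p$ is the completion of
$$D_p=\{f\in L^2:Gf\in L^p\}$$
in the equivalent norm $\|Gf\|_p$. Choose $\varepsilon_0\le1$ with $C_0\varepsilon_0^\gamma\le|c|/2$, and let $\varepsilon\le\varepsilon_0$.

By Theorem 2, $I-c^{-1}T$ maps $D_p$ into itself with norm at most $1/2$, for every $p$. So $T$ extends to $X_p$, and the Neumann series inverts it there. The bounds for $T$ and $T^{-1}$ do not depend on $\delta$ or $M$.

**Step 3: the expansion.** Identify a sequence $d$ with the function $F=\sum d_Qe_Q$, which is constant on cells. Then $\|d\|_{Y_p}=\|\mathcal VF\|_p$, and $Y_p$ is a closed subspace of $L^p(E)$. By dominated convergence, $\sum d_Qe_Q$ converges unconditionally in $Y_p$ whenever $d\in Y_p$.

By (9),
$$\|W_\sigma f\|_{Y_p}\lesssim\|Gf\|_p\qquad(f\in D_p).$$
By (6), Lemma 1, and Lemma 2(a) or (c),
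$$\|G\Pi_\sigma F\|_p\lesssim\|\mathcal GF\|_p\le C\|F\|_{Y_p}\qquad(F\in Y_p\cap L^2(\mu)).$$
Here $C$ depends on $\delta$ and $M$ only when $p=1$.

Thus $W_\sigma$ and $\Pi_\sigma$ extend by density to bounded maps $X_p\to Y_p$ and $Y_p\to X_p$. The identities (7) and $T=\Pi_\sigma W_\sigma$ persist. For $p>1$, the extended coefficients are the usual integrals, since $\psi_Q^*\in L^{p'}$.

Given $f\in X_p$, put $d=W_\sigma T^{-1}f$, so that $d_Q=\langle T^{-1}f,\psi_Q^*\rangle$. Then
$$f=\Pi_\sigma d=\sum_Qd_Q\psi_Q$$
unconditionally in $X_p$, and
$$\|\Pi_\sigma\|^{-1}\|f\|_{X_p}\le\|d\|_{Y_p}\le\|W_\sigma\|\,\|T^{-1}\|\,\|f\|_{X_p}.\qquad∎$$

## 6. Two complements

### 6.1. The condition $c\ne0$

In [DLSY] this condition is asserted in the proof of Lemma 3.2. The proof of Theorem 4.5 there then takes $c=1$.

The condition is automatic when $\zeta\not\equiv0$ is real on $(0,\infty)$. For complex $\zeta$ it has to be read as a hypothesis. For example, if $\zeta=z(z-a)e^{-z}$, then $c$ is a quartic polynomial in $a$, so it vanishes for some $a\in\mathbb C$.

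Our formulation covers such functions too. For any $q\not\equiv0$ obeying the bound in (1), the choice $\tilde q(z)=\overline{q(\bar z)}$ gives $c>0$.

### 6.2. The radial maximal function

As an application of frames, [DLSY, Theorem 6.1] reproves the radial maximal characterization of $H^1_L$, for self-adjoint $L$ with Gaussian gradient bounds. Put $u(y,t)=e^{-t^2L}f(y)$ and $f^+=\sup_t|u(\cdot,t)|$. Using the nontangential characterization of [SY1], that theorem is reduced there to
$$\Big\|\sup_{|y-\cdot|<t}|u(y,t)|\Big\|_1\lesssim\|f^+\|_1\qquad(f\in L^2). \tag{10}$$
This inequality is known without frames [SY2]. For completeness, we give the Strömberg–Torchinsky argument used in [SY2], shortened by the semigroup law. It needs only a Gaussian kernel that is continuous in its first variable.

Let $\Omega_t(x)=(1+|x|/t)^{-2n-2}$ and $u^*(x)=\sup_{y,t}\Omega_t(x-y)|u(y,t)|$. Since $\Omega_t(x-y)\Omega_t(y-z)\le\Omega_t(x-z)$, the Gaussian bound gives
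$$\Omega_t(x-y)|e^{-\tau L}g(y)|\lesssim t^{-n}\int\Omega_t(x-z)|g(z)|\,dz\qquad(\tau=t^2\text{ or }t^2/2).$$
Taking $\tau=t^2$ and $g=f$ shows that $u^*\lesssim\mathcal Mf<\infty$ almost everywhere.

Now take $\tau=t^2/2$ and $g=u(\cdot,t/\sqrt2)$. The integrand is bounded both by $Cu^*(x)$ and by $\Omega_t(x-z)f^+(z)$, hence by their geometric mean. Therefore
$$u^*\lesssim\sqrt{u^*}\,\mathcal M\big(\sqrt{f^+}\big),\qquad\text{so}\qquad u^*\lesssim\big(\mathcal M\sqrt{f^+}\big)^2\quad\text{a.e.}$$
The supremum in (10) is at most $2^{2n+2}u^*$, so the $L^2$ bound for $\mathcal M$ proves (10).
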